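# A short proof of decoupling for surfaces in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp Bourgain–Demeter decoupling theorem for nondegenerate surfaces in $\mathbb R^4$. It rests on one inequality that has constant $1$ and involves only boundedly many scales. That inequality follows from Plancherel's theorem, Hölder's inequality and a count of the terms in a sixth power. No decoupling, restriction or Kakeya theorem is assumed, and the surface need only be $C^2$.

## 1. Introduction

Let $\Psi:[0,1]^2\to\mathbb R^4$ satisfy, at every point,
$$\operatorname{rank}[\Psi_t,\Psi_s,\Psi_{tt},\Psi_{ts},\Psi_{ss}]=4. \tag{1}$$
Write $E_\Delta g(x)=\int_\Delta g(z)e^{2\pi i x\cdot\Psi(z)}\,dz$. For a ball $B$ with centre $x_0$ and radius $N$, put $w_B(x)=(1+|x-x_0|/N)^{-100}$.

**Theorem 1.** *Let $\Psi\in C^2$ satisfy (1). For all $2\le p\le\infty$, $\varepsilon>0$, $g\in L^1([0,1]^2)$ and balls $B\subset\mathbb R^4$ of radius $N\ge1$,*
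$$\|E_{[0,1]^2}g\|_{L^p(w_B)}\le C_{\Psi,\varepsilon}\,N^{\alpha(p)+\varepsilon}\Big(\sum_\Delta\|E_\Delta g\|_{L^p(w_B)}^p\Big)^{1/p}.$$
*Here $\Delta$ runs over the partition of $[0,1]^2$ into squares of side $N^{-1/2}$, and*
$$\alpha(p)=\tfrac12-\tfrac1p\quad(2\le p\le6),\qquad \alpha(p)=1-\tfrac4p\quad(p\ge6).$$

### Previous work

For $C^3$ surfaces this is the main theorem of Bourgain and Demeter [1, Theorem 1.2], who also observed that $\alpha(p)$ is sharp. Their proof reduces to quadratic surfaces by a Pramanik–Seeger iteration [9]. It then compares linear and bilinear decoupling constants by a Bourgain–Guth induction [2], iterates a bilinear restriction estimate, and bootstraps the optimal exponent.

The quadratic case was reproved, within much more general theorems, by Guo and Zorin-Kranich [6] and by Guo, Oh, Zhang and Zorin-Kranich [5]. These proofs use multilinear Brascamp–Lieb methods.

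Shorter arguments are known for curves. Li [7] proved decoupling for the parabola by a bilinear method modelled on Wooley's efficient congruencing [11]. The method was extended to the moment curve in [4] and to complex curves by Schippa [10]. These results cover the models $(t,s,t^2,s^2)$ and $(t,s,t^2-s^2,2ts)$. They do not cover $(t,s,t^2,ts)$, which contains lines, and for which the $\ell^2$ inequality they prove is false. Recent high–low arguments [3, 8] give much better constants for the parabola but do not treat surfaces.

### What is new

The new ingredient is Proposition 2. It says that each function decouples with constant $1$ at one of finitely many fixed scales, where the scale may depend on the function. This simplifies the proof in three ways.

* **No decoupling constants are defined**, linear or bilinear. There is therefore no comparison between them and no bootstrap of exponents.
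* **No spatial localization is needed.** Expanding a sixth power and counting terms replaces the Bourgain–Guth argument. There are no wave packets or locally constant estimates, and the weight enters only at the end.
* **No separate iteration passes from quadratic to general surfaces.** Proposition 2 tolerates a fixed error in frequency, so one induction applies it directly to $\Psi$. This is also why $C^2$ suffices.

We also cover maps that satisfy (1) but are not immersions, such as $(t,t^2,ts,s^2)$. Only the last two paragraphs of the proof concern this case.

Two ideas are borrowed and are proved here in full. The two-strip geometry in Step 1 is from [1, Section 4]. The alternation of orthogonality and Cauchy–Schwarz in Steps 2 and 3 adapts [7, Section 2]. The interpolation in Section 4 is standard.

### Conventions

The *spectrum* of a function is the support of its distributional Fourier transform. For functions with compact spectra, the spectrum of a product lies in the sum of the spectra. If $F_i\in L^2$ and the spectrum of each $F_i$ meets at most $\kappa$ of the spectra, then Plancherel's theorem and Cauchy–Schwarz give
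$$\Big\|\sum_iF_i\Big\|_2^2\le\kappa\sum_i\|F_i\|_2^2. \tag{2}$$

## 2. Decoupling at one of finitely many scales

Call a symmetric bilinear map $q:\mathbb R^2\times\mathbb R^2\to\mathbb R^2$ *nondegenerate* if the vectors $q_{ij}=q(e_i,e_j)$ span $\mathbb R^2$. For $M$ a power of $2$, let $\mathcal D_M$ be the partition of $[0,1)^2$ into $M^2$ half-open squares of side $1/M$.

**Proposition 2.** *Let $\mathcal Q$ be a compact set of nondegenerate maps, and let $\varepsilon>0$. There is a finite set $\mathcal M\subset\{2,4,8,\dots\}$ such that the following holds with $\eta=1/\max\mathcal M$.*

*Let $q\in\mathcal Q$. Let $(f_z)$ be a finite family in $L^6(\mathbb R^4)$, indexed by points $z\in[0,1)^2$, such that the spectrum of $f_z$ lies within distance $\eta$ of $(z,q(z,z))$. Put $f=\sum_zf_z$ and $f_Q=\sum_{z\in Q}f_z$. Then*
$$\|f\|_6^6\le\max_{M\in\mathcal M}\;M^{4+\varepsilon}\sum_{Q\in\mathcal D_M}\|f_Q\|_6^6 .$$

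*Proof.* Implicit constants in this proof depend only on $\mathcal Q$. Let $K$ be a large power of $2$, to be chosen at the end, and set
$$m=\lceil100/\varepsilon\rceil,\qquad M_j=K^{2^j},\qquad\mathcal M=\{M_0,\dots,M_{m+1}\}.$$
By homogeneity, it suffices to prove $\|f\|_6\le1$ under the assumption
$$S(M):=M^4\sum_{Q\in\mathcal D_M}\|f_Q\|_6^6\le M^{-\varepsilon}\qquad\text{for all }M\in\mathcal M. \tag{3}$$

**Step 1: transversality.** The quadratic form
$$\det q(w,\cdot)=w_1^2\det(q_{11},q_{12})+w_1w_2\det(q_{11},q_{22})+w_2^2\det(q_{12},q_{22})$$
is nonzero. In suitable orthonormal coordinates it equals $\lambda x^2+\mu y^2$, where $|\lambda|+|\mu|\gtrsim1$ by compactness. Its absolute value is at least $\big||\lambda|x^2-|\mu|y^2\big|$. Factoring this difference of squares gives unit vectors $n_+,n_-$, possibly parallel, such that
$$|\det q(w,\cdot)|\gtrsim|n_+\cdot w|\,|n_-\cdot w|.$$

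Call two dyadic squares $I,J\subset[0,1)^2$ *transverse*, written $I\pitchfork J$, if $|n_\pm\cdot(u-v)|\ge1/K$ for both signs and all $u\in I$, $v\in J$. This relation is symmetric and passes to subsquares. For such $u,v$, the linear map $q(u-v,\cdot)$ has norm $O(1)$ and determinant $\gtrsim K^{-2}$ in absolute value. Hence
$$|q(u-v,h)|\gtrsim K^{-2}|h|\qquad(h\in\mathbb R^2). \tag{4}$$
The squares of $\mathcal D_K$ that are not transverse to a given one lie in two strips of width $O(1/K)$. There are therefore $O(K)$ of them.

**Step 2: orthogonality.** Let $J\in\mathcal D_M$ with $M\le M_m$, and let $I\pitchfork J$ have side at least $M^{-2}$. We claim that
$$\int|f_I|^2|f_J|^4\le\kappa\sum_{I'\in\mathcal D_{M^2},\ I'\subset I}\int|f_{I'}|^2|f_J|^4,\qquad\kappa=CK^4\ge1. \tag{5}$$

Fix $v\in J$ and define an affine map on $\mathbb R^2\times\mathbb R^2$ by
$$\Lambda(\xi',\xi'')=\xi''-2q(v,\xi')+q(v,v).$$
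It sends $(z,q(z,z))$ to $q(z-v,z-v)$. Since $\eta\le M^{-2}$, it equals $q(z-v,z-v)+O(M^{-2})$ on the spectrum of $f_z$. In particular, it is $O(M^{-2})$ on the spectrum of $f_J$.

Suppose the spectra of $f_{I'}f_J^2$ and $f_{I''}f_J^2$ meet, for two squares $I',I''$ in the sum. Then $\xi_1+\xi_2+\xi_3=\xi_4+\xi_5+\xi_6$, with $\xi_1$ in the spectrum of $f_{I'}$, $\xi_4$ in that of $f_{I''}$, and the other four in that of $f_J$. The points $\Lambda\xi_i$ satisfy the same equation. So for some $u'\in I'$ and $u''\in I''$,
$$2q\Big(\frac{u'+u''}2-v,\;u'-u''\Big)=q(u'-v,u'-v)-q(u''-v,u''-v)=O(M^{-2}).$$
Since $(u'+u'')/2\in I$, (4) gives $|u'-u''|\lesssim K^2M^{-2}$. Each $I'$ thus allows only $O(K^4)$ squares $I''$. Now (5) follows from (2), applied to $f_If_J^2=\sum_{I'}f_{I'}f_J^2$.

**Step 3: transverse products are small.** Put
$$X(M)=M^2\sum_{\substack{I\in\mathcal D_{M^2},\ J\in\mathcal D_M\\ I\pitchfork J}}\int|f_I|^2|f_J|^4 .$$
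There are $M^4$ squares $I$ and $M^2$ squares $J$, so Hölder's inequality gives $X(M)\le S(M^2)^{1/3}S(M)^{2/3}$. In particular, $X(M_m)\le1$ by (3).

Now let $M=M_j$ with $j<m$. Write the integrand as $|f_I|^2|f_J|\cdot|f_J|^3$ and apply Cauchy–Schwarz, summing over the same pairs:
$$X(M)^2\le\Big(M^4\sum_{I\pitchfork J}\int|f_J|^2|f_I|^4\Big)\Big(\sum_{I\pitchfork J}\int|f_J|^6\Big)\le\kappa X(M^2)\,S(M).$$
For the first factor we used (5), with $I$ and $J$ interchanged and $M^2$ in place of $M$.

Put $Y_j=(X(M_j)/\kappa)^{2^{-j}}$. By (3), the last inequality gives $Y_j\le K^{-\varepsilon/2}Y_{j+1}$. Since $Y_m\le1$,
$$X(K)\le\kappa K^{-m\varepsilon/2}\lesssim K^{-46}.$$

Let $U,V\in\mathcal D_K$ be transverse. The square $U$ consists of $K^2$ squares $I\in\mathcal D_{K^2}$, so $|f_U|^2\le K^2\sum_{I\subset U}|f_I|^2$. Hence $\int|f_U|^2|f_V|^4\le X(K)$. The same holds with $U$ and $V$ interchanged, and Cauchy–Schwarz gives
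$$\|f_Uf_V\|_3\le X(K)^{1/3}\lesssim K^{-15}. \tag{6}$$

**Step 4: counting.** Expand
$$\|f\|_6^6=\sum_{Q_1,\dots,Q_6\in\mathcal D_K}\int f_{Q_1}f_{Q_2}f_{Q_3}\overline{f_{Q_4}f_{Q_5}f_{Q_6}} .$$
There are $K^{12}$ terms, and $\|f_Q\|_6\le1$ by (3). By (6) and Hölder's inequality, the terms containing a transverse pair contribute $O(K^{-3})$ in total.

Consider the remaining nonzero terms. By Plancherel's theorem, the first two frequency coordinates force
$$z_1+z_2+z_3-z_4-z_5-z_6=O(\eta)$$
for some $z_i\in Q_i$. As $\eta\le1/K$, any five of the squares leave $O(1)$ choices for the sixth. If one square is fixed, Step 1 leaves $O(K)$ choices for each of four others. So each square occurs in $O(K^4)$ of these terms. Each term has absolute value at most $\frac16\sum_i\|f_{Q_i}\|_6^6$, so together they contribute
$$\lesssim K^4\sum_{Q\in\mathcal D_K}\|f_Q\|_6^6=S(K)\le K^{-\varepsilon}.$$

Thus $\|f\|_6^6\le C(K^{-3}+K^{-\varepsilon})$. This is at most $1$ when $K$ is large in terms of $\mathcal Q$ and $\varepsilon$. ∎

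## 3. The $L^6$ estimate on the surface

From now on, implicit constants may depend on $\Psi$. Put $\delta=N^{-1/2}$ and $Z=\delta\mathbb Z^2\cap[0,1)^2$. For $c\in Z$, let $\Delta_c$ be the closed square of the partition with lower left corner $c$. (If $1/\delta$ is not an integer, truncate the last row and column.)

Define the solid ellipsoids
$$\theta_c=\{\Psi(c)+\delta D\Psi(c)h+\delta^2y:\ h\in\mathbb R^2,\ y\in\mathbb R^4,\ |h|^2+|y|^2\le A^2\}.$$
By Taylor's theorem, we can fix $A=A(\Psi)$ so that the concentric dilate $\frac13\theta_c$ contains the closed $\delta^2$-neighbourhood of $\Psi(\Delta_c)$.

A *tile* is a square $R=a+[0,r)^2$, where $r=2^j\delta<2$ for an integer $j\ge0$, and $a\in r\mathbb Z^2\cap[0,1)^2$. Let $\sigma(z)$ be the smaller singular value of $D\Psi(z)$. Given $\gamma>0$, call $R$ *good* if $r\le\gamma\sigma(c)$ for all $c\in Z\cap R$. Subtiles of good tiles are good. If $\Psi$ is an immersion, all sufficiently small tiles are good.

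**Lemma 3.** *Let $\varepsilon>0$, and let $\gamma=\gamma(\Psi,\varepsilon)$ be small enough. For every good tile $R$ of side $r$:*

*(a) If $f_c\in L^6$ has spectrum in $\theta_c$ for each $c\in Z\cap R$, then*
$$\Big\|\sum_{c\in Z\cap R}f_c\Big\|_6^6\le C_{\Psi,\varepsilon}\,(r/\delta)^{4+\varepsilon}\sum_{c\in Z\cap R}\|f_c\|_6^6 .$$

*(b) Each of the ellipsoids $\theta_c$, $c\in Z\cap R$, meets $O(1)$ of the others.*

*Proof.* (a) Let $\mathcal Q$ be the set of all maps $\frac12PD^2\Psi(a)$, where $a\in[0,1]^2$ and $P$ is a $2\times4$ matrix with orthonormal rows and $PD\Psi(a)=0$. This set is compact, and its members are nondegenerate by (1). Take $\mathcal M$ and $\eta$ from Proposition 2.

Write $R=a+[0,r)^2$ and $L=D\Psi(a)$. Choose $P$ as above, and put $q=\frac12PD^2\Psi(a)$. The left inverse $L^+=(L^TL)^{-1}L^T$ has norm $1/\sigma(a)\le\gamma/r$. The affine map
$$T\xi=\big(r^{-1}L^+(\xi-\Psi(a)),\ r^{-2}P(\xi-\Psi(a))\big)$$
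is invertible, because $\ker P$ is the range of $L$.

Let $\omega$ be the modulus of continuity of $D^2\Psi$. For $c=a+rz\in Z\cap R$ and $\xi\in\theta_c$, Taylor's theorem gives
$$\xi-\Psi(a)=L(rz+\delta h)+\tfrac12r^2D^2\Psi(a)(z,z)+O\big(r^2\omega(2r)+r\delta\big)$$
with $|h|\le A$. Therefore
$$T\xi=(z,q(z,z))+O\big(\gamma+\omega(2r)+\delta/r\big).$$
Good tiles have $r\lesssim\gamma$. So we can choose $\gamma$ small and $H\ge\max\mathcal M$ large, depending only on $\Psi$ and $\varepsilon$, so that this error is at most $\eta$ whenever $r>H\delta$.

We prove (a) with constant $H^{10}$ by induction on $r/\delta$. Write $f_R=\sum_{c\in Z\cap R}f_c$. If $r\le H\delta$, the sum has at most $H^2$ terms, and Hölder's inequality suffices.

Suppose $r>H\delta$. Moving all spectra by $T$ amounts to a modulation and a linear change of variables. This multiplies all $L^6$ norms by a common factor. So Proposition 2 gives an $M\in\mathcal M$ such that
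$$\|f_R\|_6^6\le M^{4+\varepsilon}\sum_{R'}\|f_{R'}\|_6^6,$$
where $R'$ runs over the subtiles of $R$ of side $r/M$. By the inductive hypothesis, the right side is at most
$$M^{4+\varepsilon}H^{10}\Big(\frac r{M\delta}\Big)^{4+\varepsilon}\sum_{c\in Z\cap R}\|f_c\|_6^6=H^{10}(r/\delta)^{4+\varepsilon}\sum_{c\in Z\cap R}\|f_c\|_6^6 .$$

(b) On $R\cap[0,1]^2$ we have $D\Psi=L+O(r)$. So a common point of $\theta_c$ and $\theta_{c'}$ gives
$$|L(c-c'+\delta(h-h'))|\lesssim r(|c-c'|+\delta)$$
for some $|h|,|h'|\le A$. Applying $L^+$ yields $|c-c'|\lesssim\delta+\gamma(|c-c'|+\delta)$. For small $\gamma$, this implies $|c-c'|\lesssim\delta$. ∎

## 4. Proof of Theorem 1

The case $p=\infty$ is the triangle inequality, so let $2\le p<\infty$.

**The weight.** Fix a nonzero Schwartz function $\phi\ge0$ with spectrum in the unit ball, and put
$$W(x)=\int w_B(x-Ny)^{1/p}\phi(y)\,dy .$$
The ratio $w_B(x-Ny)^{1/p}/w_B(x)^{1/p}$ lies between $(1+|y|)^{-50}$ and $(1+|y|)^{50}$. Hence $W$ is pointwise comparable to $w_B^{1/p}$. Its spectrum lies in the ball of radius $1/N=\delta^2$ about the origin.

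The functions $f_c=W\cdot E_{\Delta_c}g$ therefore belong to $L^p$ and have spectra in $\frac13\theta_c$. It suffices to prove
$$\Big\|\sum_{c\in Z}f_c\Big\|_p\lesssim_\varepsilon N^{\alpha(p)+\varepsilon}\Big(\sum_{c\in Z}\|f_c\|_p^p\Big)^{1/p}. \tag{7}$$

**Interpolation.** Let $\widehat{k_c}$ be an affine copy of a fixed smooth bump, equal to $1$ on $\frac12\theta_c$ and supported in $\theta_c$. Then $\|k_c\|_1\lesssim1$ and $k_c*f_c=f_c$. For a good tile $R$, consider the operator
$$(F_c)_{c\in Z\cap R}\longmapsto\sum_{c\in Z\cap R}k_c*F_c$$
from $\ell^p(L^p)$ to $L^p$. Its norm is:

* $O(1)$ for $p=2$, by Lemma 3(b) and (2);
* $O_\varepsilon(N^{1/3+\varepsilon})$ for $p=6$, by Lemma 3(a);
* $O(N)$ for $p=\infty$, since $\#Z\lesssim N$.

By the Riesz–Thorin theorem, the norm is $O_\varepsilon(N^{\alpha(p)+\varepsilon})$ for every $p\ge2$. Taking $F_c=f_c$ proves (7) with $Z\cap R$ in place of $Z$. The same bound is trivial for a tile of side $\delta$, which contains one point of $Z$.

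**Summing over tiles.** It remains to cover $Z$ by $O_\varepsilon(\log 2N)$ disjoint tiles, each good or of side $\delta$. The triangle inequality then gives (7), after renaming $\varepsilon$. If $\Psi$ is an immersion, every tile of side at most $\gamma\min\sigma$ is good, so $O_\varepsilon(1)$ tiles suffice and the proof is complete.

Otherwise, let $\Sigma=\{\sigma=0\}$ and $z_0\in\Sigma$. Rotate the parameters so that $\Psi_s(z_0)=0$. By (1), the vectors $\Psi_t,\Psi_{ts},\Psi_{ss}$ are linearly independent at $z_0$. Thus
$$(\Psi_t\wedge\Psi_s)(z_0+h)=\Psi_t(z_0)\wedge\big(h_1\Psi_{ts}(z_0)+h_2\Psi_{ss}(z_0)\big)+o(|h|)$$
has norm $\gtrsim|h|$ for small $h$. This norm is the product of the singular values of $D\Psi$, so $\sigma(z_0+h)\gtrsim|h|$. By compactness, $\Sigma$ is finite and $\sigma\gtrsim\operatorname{dist}(\cdot,\Sigma)$ on $[0,1]^2$.

A tile of side $r$ that is not good therefore lies within $O(r/\gamma)$ of $\Sigma$. So there are $O_\varepsilon(1)$ such tiles of each size. Start from the largest tile, which contains $Z$. Repeatedly split every tile that is neither good nor of side $\delta$ into its at most four subtiles of half the side. There are $O(\log 2N)$ sizes, so this ends with $O_\varepsilon(\log 2N)$ tiles, as required. ∎
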